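\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\eref#1{$(\ref{#1})$}
\def\sref#1{\S$\ref{#1}$}
\def\lref#1{Lemma~$\ref{#1}$}
\def\tref#1{Theorem~$\ref{#1}$}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\E{\mathbb{E}}
\def\O{\mathcal{O}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\form#1{\langle#1\rangle}

\title{The maximum number of mutually orthogonal\\ frequency squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{frequency square} of type $F(n;n/m)$ is an $n\times n$ array in which each of $m$ symbols occurs $n/m$ times in every row and column. A set of mutually orthogonal frequency squares (MOFS) of this type has at most $(n-1)^2/(m-1)$ members, and is \emph{complete} if it has that many.

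For every $m\ge3$, whether or not it is a prime power, we determine the size of the largest set of MOFS for infinitely many orders. Every positive integer has a multiple $n$ for which this size is exactly $\lfloor(n-1)^2/(m-1)\rfloor-1$. Moreover, any given set of MOFS with $m$ symbols can be extended to a largest set of this kind after its cells have been inflated to constant blocks. We also show that every set of binary MOFS has an inflation that lies in a complete set.
\end{abstract}

\noindent{\bf MSC 2020 Codes: 05B15, 05B20}

\noindent Keywords: Frequency square; MOFS; generalised Hadamard matrix; embedding; trade.

\section{Introduction}

Let $m\ge2$ be a divisor of $n$. A \emph{frequency square} of type $F(n;n/m)$ is an $n\times n$ array on $m$ symbols in which every symbol appears $n/m$ times in each row and in each column. Two such squares are \emph{orthogonal} if all $m^2$ ordered pairs of symbols appear equally often in their superposition. We write $f_m(n)$ for the largest size of a set of \emph{mutually orthogonal frequency squares} (MOFS) of this type. The case $m=n$ is that of mutually orthogonal Latin squares.

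The central problem about MOFS is to find $f_m(n)$. Hedayat, Raghavarao and Seiden~\cite{HRS} proved that $f_m(n)\le(n-1)^2/(m-1)$, and a set attaining this bound is \emph{complete}. Complete sets exist when $m$ is a prime power and $n$ is a power of $m$~\cite{HRS}. They also exist when $m=2$ and $n$ is the order of a Hadamard matrix~\cite{Fe}. The accounts in \cite{JP,JMM,RC} record no other parameters, and lower bounds for small orders are tabulated in~\cite{LM}.

Britz, Cavenagh, Mammoliti and Wanless~\cite{BCMW} studied binary MOFS of orders $2<n\equiv2\pmod4$. They showed that complete sets do not exist, that $f_2(n)\ge17$ and that $f_2(6)=17$. They also found small sets that cannot be extended, and proposed squares with more symbols as a direction for further work. Maximal sets were pursued in \cite{CMW,JP}, and Rahim and Cavenagh~\cite{RC} proved that $f_2(2p)\ge p-1$ for odd primes $p$. For the related problem of partial Hadamard matrices, Young~\cite{Yo} recently obtained an asymptotically optimal number of rows.

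Our aim is to find exact values of $f_m(n)$ for every number of symbols. An \emph{inflation} of a set of MOFS is obtained by replacing every cell of every square by a constant $c\times c$ block, for some $c$. The result is again a set of MOFS.

\begin{theorem}\label{t:main}
Let $m\ge3$ and let $\F$ be a set of MOFS with $m$ symbols, possibly empty. There is a multiple $Q$ of $m(m-1)$ with the following property. If $u$ is any positive integer, $a$ is sufficiently large and $n=uQ^a$, then
\[
f_m(n)=\frac{n(n-2)}{m-1}-1=\left\lfloor\frac{(n-1)^2}{m-1}\right\rfloor-1,
\]
and some set of $f_m(n)$ MOFS of type $F(n;n/m)$ contains an inflation of $\F$.
\end{theorem}

\begin{theorem}\label{t:binary}
Every set of binary MOFS has an inflation that is contained in a complete set.
\end{theorem}

For example, $f_6(n)=n(n-2)/5-1$ for infinitely many $n$, although with six symbols there is no complete set of any order (see \sref{s:conc}). \tref{t:binary} applies even to the squares in~\cite{BCMW} that have no orthogonal mate. The constant $Q$ produced by our proof is enormous, so we obtain no information about small orders.

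We proceed as follows. In \sref{s:flat} we view MOFS as orthogonal decompositions of subspaces and prove the upper bound. In \sref{s:design} and \sref{s:GH} we construct the generalised Hadamard matrices that are needed, and in \sref{s:alpha} we use them to convert two symbols into $m$ symbols. In \sref{s:embed} we prove an embedding theorem, which fills everything except a hole of bounded dimension. In \sref{s:trades} we develop trades that alter such a hole. They are used in \sref{s:max} to shrink the hole to dimension $m$, which proves both theorems. Some open questions appear in \sref{s:conc}.

Several ingredients are classical. Substituting commuting matrices into an orthogonal design is the method of Seberry~\cite{Se}. Quadratic forms were used to build generalised Hadamard matrices by Jungnickel~\cite{Ju} and by de Launey and Dawson~\cite{dLD}. Letting the entries of such a matrix act as translations goes back at least to Rajkundlia~\cite{Raj}. We also adapt Paley's second construction~\cite{Pa}, Dillon's use of spreads~\cite{Di}, Kharaghani's rank one blocks~\cite{Kh} and Wilson's passage from signed to genuine decompositions~\cite{Wi}; for bipartite decompositions see also~\cite{Hag}.

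\section{Flat subspaces}\label{s:flat}

Finite sets carry the uniform probability measure, and a positive integer $k$ also denotes a set of size $k$. Let $L(\Omega)$ be the space of real functions on $\Omega$, with inner product $\E(fg)$, and let $V(\Omega)$ be the subspace of functions with mean zero. A function on $\Omega$ is also regarded as a function on $\Omega\times Y$. Thus
\[
V(\Omega\times Y)=V(\Omega)\oplus\big(L(\Omega)\otimes V(Y)\big).
\]
The symbols $\oplus$ and $\ominus$ denote orthogonal sum and orthogonal complement. All our subspaces of $L(\Omega)$ are spanned by rational-valued functions.

The \emph{kernel} of a subspace $E$ with orthonormal basis $(e_i)$ is $\K_E(x,y)=\sum_ie_i(x)e_i(y)$. Kernels add under $\oplus$ and multiply under $\otimes$, and $\K_{V(\Omega)}=|\Omega|I-J$. We call $E$ \emph{level} if $\K_E(x,x)$ is constant, in which case the constant is $\dim E$.

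A group is \emph{elementary} if it is a direct product of groups of prime order. Our symbols will be the elements of the elementary group $G$ of order $m$. A \emph{factor} with \emph{support} $A\subseteq\Omega$ is a map $f:A\to G$ that takes all values equally often. Its \emph{space} $[f]$ consists of the functions $v\circ f$ for $v\in V(G)$, extended by zero outside $A$. If $A=\Omega$ then $f$ is \emph{full}, and the kernel of $[f]$ is $m-1$ when $f(x)=f(y)$ and $-1$ otherwise. Two full factors have orthogonal spaces precisely when each ordered pair of symbols occurs equally often.

We call a subspace \emph{flat} if it is an orthogonal sum of spaces of full factors. A set of $k$ MOFS of order $n$ is thus a decomposition of a flat subspace of $V(n)\otimes V(n)$ of dimension $k(m-1)$.

\begin{lemma}\label{l:upper}
If $m\ge3$ and $m(m-1)$ divides $n$, then $f_m(n)\le n(n-2)/(m-1)-1$.
\end{lemma}

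\begin{proof}
Since $(n-1)^2=n(n-2)+1$, we need only exclude a set of size $k=n(n-2)/(m-1)$. The complement of its flat space in $V(n)\otimes V(n)$ would be level and of dimension one. Its kernel would be $g(x)g(y)$ for a function $g$ with values $\pm1$ and mean zero, so both $1$ and $-1$ would occur in it. However, the kernel of $V(n)\otimes V(n)$ is congruent to $1$ modulo $m$, and that of each square is congruent to $-1$. Hence $g(x)g(y)\equiv1+k\pmod m$ for all $x,y$, which is impossible for $m\ge3$.
\end{proof}

\section{Orthogonal designs over a group}\label{s:design}

In this section and the next, $\Gamma$ is a non-trivial elementary group, written multiplicatively. A \emph{$\Gamma$-matrix} has entries in $\Gamma$, and a \emph{partial} $\Gamma$-matrix may also have zeros. An equation between such matrices is required to hold after applying any non-trivial character $\psi$ of $\Gamma$ to the entries. A \emph{generalised Hadamard matrix} is a $\Gamma$-matrix $H$ of order $g$ with $HH^*=gI$. Let $\O(\Gamma)$ be the set of orders of these matrices. It contains $1$ and is closed under multiplication.

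A \emph{design} over $\Gamma$ of \emph{weight} $w$ in the variables $z_1,\dots,z_s$ is a square array $W(z)$ with entries of the forms $0$, $\gamma z_\nu$ and $\gamma z_\nu^*$, where $\gamma\in\Gamma$, such that
\[
W(z)W(z)^*=W(z)^*W(z)=\frac ws\sum_\nu z_\nu z_\nu^*\,I
\]
for all complex $z_\nu$. Every row and column then has $w$ non-zero entries. The design is \emph{full} if it has no zeros. By simultaneous diagonalisation, the identity persists when the $z_\nu$ are commuting normal matrices. Also $W$ is linear over $\R$, so
\begin{equation}\label{e:polar}
\sum_\nu z_\nu^*z'_\nu=0\quad\Longrightarrow\quad W(z)W(z')^*+W(z')W(z)^*=W(z)^*W(z')+W(z')^*W(z)=0.
\end{equation}

A design over $\{\pm1\}$ is called \emph{real}. The basic example is the \emph{cube}, whose rows and columns are the subsets of $\{1,\dots,s\}$. Its entry in position $(A,A\triangle\{\nu\})$ is $z_\nu$ if $\nu\notin A$ and $z_\nu^*$ if $\nu\in A$, multiplied by $(-1)^{|\{\mu\in A:\mu<\nu\}|}$. The other entries are zero. This is a real design of weight $s$, because it is Hermitian and the two routes across any face cancel.

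To use real designs over $\Gamma$ we need a substitute for $-1$. A \emph{sign gadget} of order $g$ consists of four generalised Hadamard matrices $X_{00},X_{01},X_{10},X_{11}$ of order $g$ such that $X_{11}=-X_{10}X_{00}^{-1}X_{01}$.

\begin{lemma}\label{l:signs}
If $\Gamma$ has a sign gadget of order $g$, then any real design of order $v$ and weight $w$ yields a design over $\Gamma$ of order $vg^v$ and weight $wg^v$.
\end{lemma}

\begin{proof}
For each $\psi$ we can write $X_{ij}=(-1)^{ij}U_iV_j$, where $U_i$ and $V_j$ are multiples of unitary matrices. Let $\epsilon_{ab}$ be the sign in position $(a,b)$, taken to be $1$ at a zero. Replace that sign by $\bigotimes_{c=1}^vX_{i_cj_c}$, where $i_c=1$ exactly when $c=a$, and $j_c=1$ exactly when $\epsilon_{cb}=-1$. This block has the form $\epsilon_{ab}U'_aV'_b$. So the new array is $W\otimes I$ multiplied on each side by a block diagonal multiple of a unitary matrix.
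\end{proof}

\begin{lemma}\label{l:pgroup}
Every non-trivial elementary $p$-group has a sign gadget.
\end{lemma}

\begin{proof}
The group is a quotient of $(\FF_q,+)$ for some power $q\ge5$ of $p$, so it suffices to treat $\FF_q$. Its non-trivial characters are $x\mapsto e(\theta x)$ for $\theta\ne0$, where $e$ is the canonical character.

Let $p$ be odd, with quadratic character $\eta$. The matrix $\big(e(\theta(x-y)^2/a)\big)_{x,y}$ has eigenvalue $\eta(\theta a)\,\mathfrak g\,e(-a\xi^2/4\theta)$ on $e(\xi x)$, where $\mathfrak g$ is a Gauss sum of modulus $\sqrt q$. So we need non-zero $a_{ij}$ with $a_{00}+a_{11}=a_{01}+a_{10}$ whose product is a non-square. Take $a_{ij}=i-t_j$, where $t_0,t_1\notin\{0,1\}$ are chosen so that exactly one of the elements $t_j/(t_j-1)$ is a square.

For $p=2$, use the matrices indexed by $\FF_q^2$ that are developed from the functions $xy+ax^2+by^2$. The eigenvalue on $e(\xi x+\zeta y)$ is
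\[
q\,e(\xi\zeta/\theta)\,e\big(\zeta\sqrt{a/\theta}\big)\,e\big(\xi\sqrt{b/\theta}\big)\,e(ab).
\]
Take $a\in\{0,1\}$ and $b\in\{0,b_1\}$, where $e(b_1)=-1$.
\end{proof}

Let $\Gamma_1,\dots,\Gamma_\rho$ be the Sylow subgroups of $\Gamma$, for the primes $p_1,\dots,p_\rho$, and put $\Gamma_0=1$ and $p_0=2$. We will divide the work among these primes. For a function $f$ on an abelian group with values in $\Gamma\cup\{0\}$, write $\widehat{\psi f}(\theta)=\sum_x\psi(f(x))\overline{\theta(x)}$. These numbers are the eigenvalues of the \emph{circulant} $(f(x-y))_{x,y}$.

\begin{lemma}\label{l:lists}
There are an elementary group $K$, lists $\LL_0,\dots,\LL_\rho$ of functions $K\to\Gamma\cup\{0\}$ and positive rationals $c_0,\dots,c_\rho$ with the following property. For each $\psi\ne1$, the characters of $K$ split into classes $\Theta_0(\psi),\dots,\Theta_\rho(\psi)$ such that:
\begin{itemize}
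\item[(i)] $\sum_{f\in\LL_i}|\widehat{\psi f}(\theta)|^2$ is $c_i$ for $\theta\in\Theta_i(\psi)$ and is zero otherwise;
\item[(ii)] if $\theta\in\Theta_i(\psi)$, then $\theta$ is non-trivial on the Sylow $p_i$-subgroup of $K$, or $\psi$ is non-trivial on $\Gamma_i$.
\end{itemize}
\end{lemma}

\begin{proof}
For a character $\phi\ne1$ of $\Gamma$, let $i(\phi)$ be the least $i$ such that $\phi$ is non-trivial on $\Gamma_i$. Let $\psi^\circ$ agree with $\psi$ on $\Gamma_{i(\psi)}$ and be trivial on the other Sylow subgroups. The characters of $A=\Z_2\times\Gamma$ are pairs $(\pm,\phi)$. Put $(-,1)$ and $(-,\psi^\circ)$ in class $0$, put $(+,1)$ in class $i(\psi)$, and put each remaining $(\pm,\phi)$ in class $i(\phi)$. Call these classes $\Delta_i(\psi)$. Their sizes do not depend on $\psi$, and $\Delta_i(\psi^a)=\Delta_i(\psi)^a$ whenever $a$ is coprime to $2|\Gamma|$.

Let $K=A\times Y_0\times\dots\times Y_\rho$, where $Y_i$ is a large elementary $p_i$-group. These groups are chosen in the order $Y_\rho,\dots,Y_0$. The class $\Theta_i(\psi)$ consists of $\Delta_i(\psi)$, extended trivially, and of the characters for which $Y_i$ is the first of $Y_0,\dots,Y_\rho$ on which they are non-trivial. Then (ii) holds.

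Fix $i$ and put $A_i=A\times Y_{i+1}\times\dots\times Y_\rho$. For $x\in A_i$, the map $\psi\mapsto\sum_{\theta\in\Delta_i(\psi)}\theta(x)$ commutes with Galois conjugation. Hence it equals $\psi(F(x))$ for some $F(x)\in\Q\Gamma$ and all $\psi\ne1$. By clearing denominators and adding multiples of $\sum_{\gamma\in\Gamma}\gamma$, we make each $F(x)$ a multiset of elements of $\Gamma$, of size $\sigma(x)$ say. Now $\widehat{\psi F}$ is a constant $D$ on $\Delta_i(\psi)$ and is zero elsewhere. After scaling $F$ once more, $D^2\ge2\sum_x\sigma(x)$.

Independently for each $x$, place the members of $F(x)$ at distinct random points of $\{x\}\times Y_i$, with zeros at the other points. This gives a random function $f$ on $A_i\times Y_i$. On characters trivial on $Y_i$ we have $\widehat{\psi f}=\widehat{\psi F}$. On every other character, the contributions of the different $x$ are independent with mean zero, so
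\[
\E|\widehat{\psi f}(\theta)|^2=\sum_x\frac{\sigma(x)|Y_i|-|\psi(F(x))|^2}{|Y_i|-1}\le D^2.
\]
By Parseval's identity this expectation is a rational number that does not depend on $\psi$. The same construction, applied to one copy of $\Gamma$ at a single $x$, gives zero on the characters trivial on $Y_i$ and a positive constant on the others. A suitable rational mixture of the two constructions therefore has the same expectation on all of $\Theta_i(\psi)$. Extend the functions to be constant on $Y_0,\dots,Y_{i-1}$, and list them in proportion to their probabilities.
\end{proof}

For each prime $r\equiv-1\pmod{|\Gamma|}$ there is a \emph{conference matrix}. This is a partial $\Gamma$-matrix $C$ of order $r^2+1$, with zeros exactly on the diagonal, such that $CC^*=r^2I$. To build it, label the $r+1$ lines through the origin of $\FF_r^2$ by elements of $\Gamma$, using all labels equally often, and label the origin by zero. The resulting circulant has eigenvalue $0$ on the constants and eigenvalues of modulus $r$ elsewhere. Border it with a row and column of identity elements and a zero corner.

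We will also use Hua's five squares theorem for primes in a progression; see~\cite{Wa}. If $M$ is a fixed multiple of $24$, then every sufficiently large integer congruent to $5$ modulo $2M$ is a sum of five squares of primes congruent to $-1$ modulo $M$.

\begin{lemma}\label{l:sparse}
For every $s$ there is a design over $\Gamma$ in $s$ variables, of weight $w$ and order $v_1v_2$, such that $v_1$ is a proper divisor of $w$, and $v_2$ is a product of primes that are congruent to $1$ modulo $4$ and do not divide $|\Gamma|$.
\end{lemma}

\begin{proof}
Let $M=24|\Gamma|$. Every large integer $x$ is the sum of five squares of primes $r\equiv-1\pmod M$ and fewer than $2M$ ones. So there are commuting normal partial $\Gamma$-matrices $C_1,\dots,C_{2M+5}$ with $\sum_jC_jC_j^*=xI$. Five of them are conference matrices acting on separate tensor factors, and the others are $I$ or $0$.

Fix $i$, and let $K_i$ be the Sylow $p_i$-subgroup of $K$. Take the cube with one variable for each triple $(\nu,f,j)$, where $\nu\le s$, $f\in\LL_i$ and $j\le2M+5$. By Lemmas~\ref{l:signs} and~\ref{l:pgroup} it yields a design over $K_i\times\Gamma_i$. Substitute $z_\nu f\otimes C_j$ for the variables, viewing $f$ as a circulant and using an integer $x=x_i$. Interpret each $(\tau,\gamma)\in K_i\times\Gamma_i$ as $\gamma$ times translation by $\tau$. The resulting array $W_i$ has entries $0$, $\gamma z_\nu$ and $\gamma z_\nu^*$.

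Apply $\psi$ and decompose according to the characters $\theta$ of $K$. If $\theta\notin\Theta_i(\psi)$, then all the substituted matrices vanish. If $\theta\in\Theta_i(\psi)$, then $K_i\times\Gamma_i$ acts through a non-trivial character, by \lref{l:lists}(ii). Hence
\[
W_iW_i^*=\kappa_ix_i\sum_\nu|z_\nu|^2\,\Pi_i,
\]
where $\Pi_i$ is the projection onto the components in $\Theta_i(\psi)$, and $\kappa_i$ is a positive rational that does not depend on $x_i$.

By taking direct sums of copies, give all the $W_i$ the same order. This order is a fixed integer times $5(\rho+1)$ numbers $r^2+1$. We have $W_iW_j^*=0$ for $i\ne j$. Choose the $x_i$ so that all $\kappa_ix_i$ equal one integer $x$. The block circulant array with first row $(W_0,\dots,W_\rho)$ is then a design of weight $sx$. Let $v_2$ be the product of the numbers $(r^2+1)/2$. The remaining factor $v_1$ of the order is fixed, so we may take $x$ to be a large multiple of it.
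\end{proof}

\section{Generalised Hadamard matrices}\label{s:GH}

Our next task is to remove the zeros. The \emph{graph} of a design of order $v$ and weight $w$ is the $w$-regular bipartite graph $S$ formed by its non-zero positions. Copies of $S$ in $K_{n,n}$ are always required to respect the two sides.

\begin{lemma}\label{l:tile}
\begin{itemize}
\item[(a)] For every multiple $t$ of $vw^{v-1}$, the graph $K_{tw,tw}$ decomposes into $t$ spanning subgraphs, each of which is a union of vertex-disjoint copies of $S$.
\item[(b)] If the design is as in \lref{l:sparse}, then there is a prime $r\equiv-1\pmod{|\Gamma|}$ such that $K_{tw,tw}$ decomposes into copies of $S$, where $t=r^2+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that a multiset of copies covers every edge of $K_{n,n}$ exactly $\lambda$ times. Let the sides be $X$ and $Y$. For each edge $xy$, give the copies $c$ through it distinct labels $c(x,y)\in\Z_\lambda$. Let $R=\Z_\lambda^X\times\Z_k$, where $k$ is arbitrary. For each $x$, enumerate the elements of $R$ with $x$-coordinate zero as $\alpha_x(1),\alpha_x(2),\dots$. For each copy $c$ and each of its vertices $y$, choose $\beta_y\in R$ whose $x$-coordinate is $c(x,y)$ for every neighbour $x$ of $y$ in $c$. For each index $i$ and each $a\in R$, lift $c$ by
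\[
x\mapsto(x,a+\alpha_x(i)),\qquad y\mapsto(y,a+\beta_y).
\]
An edge from $(x,a')$ to $(y,b')$ lies in exactly one lift, since the $x$-coordinate of $b'-a'$ determines $c$, and then $i$ and $a$ are determined. We have decomposed the complete bipartite graph with sides of size $n\lambda^nk$.

For (a), use $n=v$, $\lambda=w$ and the $v$ copies obtained by shifting one side cyclically. The lifts with fixed $c$ and $i$ form a spanning subgraph.

For (b), let $n=wv_2>v$. Place $nv_2/v$ copies on consecutive cyclic intervals of each side, so that every vertex lies in $v_2$ copies and has total degree $n$. The difference between this multigraph and $K_{n,n}$ has all degrees zero. It is therefore an integer combination of alternating $4$-cycles $xy-x'y-xy'+x'y'$. Each such cycle is an alternating sum of four copies: start with a copy that contains $xy$ and avoids $x'$ and $y'$, and replace $x$ by $x'$, or $y$ by $y'$, or both. So $K_{n,n}$ is an integer combination of copies.

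The set of all copies covers every edge the same number $\lambda_0$ of times. Adding it $c$ times, for large $c$, gives a genuine cover with $\lambda=1+c\lambda_0$. By Dirichlet's theorem we can make $\lambda$ a prime congruent to $1$ modulo $4|\Gamma|$. The lifting now allows $t$ to be any multiple of $v_2\lambda^n$. This modulus is coprime to $|\Gamma|$ and $-1$ is a square modulo it, so Dirichlet's theorem supplies $r$.
\end{proof}

\begin{lemma}\label{l:channels}
For every $t$ there are an abelian group $R$, a partition of its characters into $t$ classes with projections $\Pi_1,\dots,\Pi_t$, and circulant $\Gamma$-matrices $N_{\ell\nu}$ on $R$, for $\ell\le t$ and $\nu\le s$, such that $\sum_\nu N_{\ell\nu}N_{\ell\nu}^*=st|R|\,\Pi_\ell$ for each $\ell$.
\end{lemma}

\begin{proof}
Let $n=t|\Gamma|$ and $R=\Z_n^k\times\Z_{2n}^k$, where $k$ is a large multiple of $t$. A \emph{cell} is the set of characters that are non-trivial on exactly a given set of coordinates. There are $\binom ka\binom kb$ cells of type $(a,b)$, each of size $(n-1)^a(2n-1)^b$.

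We claim that the cells can be grouped into $t$ classes of equal size. Hold back the cells of types $(1,0)$ and $(0,1)$. Deal out the others in decreasing order of size, always to a smallest class. Call the difference between the largest and smallest classes the \emph{spread}. Dealing a cell of size $x$ never raises the spread above the maximum of $x$ and its previous value. Also, dealing $k$ cells of size $x$ reduces a spread of at most $2n^2x$ to at most $x$. In the sequence of types $(k,k),(k,k-1),\dots,(k,1),(k-1,0),\dots,(2,0)$, consecutive sizes have ratio at most $2n^2$, and every type after the first occurs at least $k$ times. So the final spread is at most $n^2$. Now share the reserved cells equally. Exchanging one cell of size $2n-1$ for two of size $n-1$ transfers one unit between two classes. At most $tn^2$ such exchanges prove the claim.

Given a cell, choose independently for each of its coordinates a random map $\pi_j$ to $\Gamma$ that takes all values equally often, and let $f(x)=\prod_j\pi_j(x_j)$. Then $\E|\widehat{\psi f}|^2$ equals $|R|^2$ divided by the size of the cell on that cell, and is zero elsewhere. Choose the cell within class $\ell$ with probability proportional to its size. The expectation becomes $t|R|$ on that class. Clearing denominators gives lists of a common length $s$.
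\end{proof}

\begin{theorem}\label{t:gadget}
Every non-trivial elementary group $\Gamma$ has a sign gadget.
\end{theorem}

\begin{proof}
Take a design from \lref{l:sparse} with variables indexed by $\Gamma$. Substituting $z_\gamma=1$ gives a matrix $X$, and substituting $z_\gamma=\gamma$ gives a matrix $X'$ with the same graph. By \eref{e:polar}, $X^*X'+X'^*X=0$. Place copies of $X$ and $X'$ on the $\ell$th spanning subgraph of \lref{l:tile}(a) to obtain $X_\ell$ and $X'_\ell$. With the notation of \lref{l:channels}, put
\[
A=\sum_\ell X_\ell\otimes\Pi_\ell,\qquad A'=\sum_\ell X'_\ell\otimes\Pi_\ell,\qquad N_\nu=I\otimes\sum_\ell N_{\ell\nu}.
\]
Then $A^*A=A'^*A'$ is scalar and $A^*A'+A'^*A=0$. The $N_\nu$ are commuting normal matrices, they commute with $A$ and $A'$, and $\sum_\nu N_\nu N_\nu^*$ is scalar. The graphs of the $X_\ell$ partition a complete bipartite graph, so $AN_\nu=\sum_\ell X_\ell\otimes N_{\ell\nu}$ is a $\Gamma$-matrix. So are $AN_\nu^*$, $A'N_\nu$ and $A'N_\nu^*$.

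Next take a second design $W$ from \lref{l:sparse}. Its variables are indexed by the quadruples $(\gamma,D,\nu,\mu)$, where $\gamma\in\Gamma$ and $D$ is a $2\times2$ circulant $\Gamma$-matrix. Substituting $D\otimes N_\nu\otimes N_\mu$ gives a matrix $W_1$, and substituting $\gamma D\otimes N_\nu\otimes N_\mu$ gives $W_2$. Both are multiples of unitary matrices, and $W_1W_2^*+W_2W_1^*=0$ by \eref{e:polar}.

Apply \lref{l:tile}(b) to $W$, and let $n=tw$ with $t=r^2+1$. Each vertex of $K_{n,n}$ lies in $t$ copies of the graph of $W$, which we number from $1$ to $t$. Thus a direct sum of copies of $W_c$, for $c\in\{1,2\}$, can be written as a block matrix $\widetilde W_c$ indexed by $n\times t$. For each $(i,j)$ there is exactly one pair $(\ell,\ell')$ for which its block $((i,\ell),(j,\ell'))$ is non-zero.

Let $C$ be a conference matrix of order $t$. The matrix
\[
\begin{bmatrix}C\otimes A&I\otimes A'\\ I\otimes A'&C^*\otimes A\end{bmatrix}
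\]
is a multiple of a unitary matrix, because $A^*A'+A'^*A=0$. Reorder it as a $t\times t$ array of blocks. Each block has the form $B_{x\ell}\otimes A_{x\ell}$, where $B_{x\ell}$ is a $2\times2$ monomial matrix over $\Gamma$ and $A_{x\ell}\in\{A,A'\}$. Let $U$ have blocks $B_{x\ell}\otimes A_{x\ell}\otimes I$, let $U'$ have blocks $B_{x\ell}\otimes I\otimes A_{x\ell}$, and put
\[
H_c=(I_n\otimes U)\,\widetilde W_c\,(I_n\otimes U').
\]
Block $((i,x),(j,y))$ of $H_c$ is a single product. It equals an element of $\Gamma$ times
\[
B_{x\ell}DB_{\ell'y}\otimes A_{x\ell}N_\nu\otimes A_{\ell'y}N_\mu,
\]
possibly with $D$, $N_\nu$ and $N_\mu$ replaced by their adjoints. So $H_1$ and $H_2$ are $\Gamma$-matrices. They are multiples of unitary matrices, and $H_1H_2^*+H_2H_1^*=0$. Hence $X_{00}=X_{11}=H_1$ and $X_{01}=X_{10}=H_2$ form a sign gadget.
\end{proof}

\begin{theorem}\label{t:GH}
There is a full design over $\Gamma$ in any number of variables. There is also an integer $P\in\O(\Gamma)$ such that, for every positive integer $u$, we have $uP^a\in\O(\Gamma)$ for all large $a$.
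\end{theorem}

\begin{proof}
Seberry~\cite{Se} proved that for every $u$ there is a Hadamard matrix of order $2^au$ for all large $a$. So we may apply \lref{l:tile}(a) to the cube in $s$ variables, with $t$ a Hadamard order whose prime factors divide $2s$. Let $W_\ell$ consist of copies of the cube on the $\ell$th spanning subgraph, and let $r_\ell$ be the rows of the Hadamard matrix. Then $\sum_\ell W_\ell\otimes r_\ell^Tr_\ell$ is a full real design of order $t^2s$. \lref{l:signs} and \tref{t:gadget} convert it into a full design over $\Gamma$.

Let $g$ be the order of the gadget and let $\Pi$ be the set of primes dividing $2g|\Gamma|$. The order $\sigma_U$ of our design in $|\Gamma|^U$ variables has all its prime factors in $\Pi$. For $u\le U$, substitute all circulant $\Gamma$-matrices of order $u$, each equally often. This shows that $u\sigma_U\in\O(\Gamma)$.

Let $\sigma=\sigma_{\max\Pi}$ and $P=\prod_{p\in\Pi}(p\sigma)$. Given $u$, write $\sigma_u=\prod_{p\in\Pi}p^{e_p}$. If $a\ge\max_pe_p$, then
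\[
uP^a=u\sigma_u\prod_{p\in\Pi}(p\sigma)^{a-e_p}\sigma^{e_p}\in\O(\Gamma).\qedhere
\]
\end{proof}

\section{Changing the alphabet}\label{s:alpha}

From now on $G$ is written additively and $\O=\O(G\times\Z_2)$. Every member of $\O$ is the order of a Hadamard matrix and of a generalised Hadamard matrix over $G$. Fix $P$ as in \tref{t:GH} for the group $G\times\Z_2$. Replacing $P$ by its square, we may assume that $2m^2$ divides $P$.

A \emph{parallel class} is a family of factors whose supports partition the ground set into equal parts. The complexification of $[f]$ is spanned by the functions $\psi\circ f$ with $\psi\ne1$. This gives the following two facts.
\begin{itemize}
\item[(F1)] If $E$ is flat and $g\in\O$, then $E\otimes L(g)$ and $E\otimes V(g)$ are flat. Use the factors $f(x)+\rho(y)$, where $\rho$ runs over the rows of a generalised Hadamard matrix whose first row is zero.
\item[(F2)] The sum of the spaces of a parallel class $f_1,\dots,f_t$ is flat if $t\in\O$. For each row $\rho$, use the full factor that equals $f_j+\rho(j)$ on the support of $f_j$.
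\end{itemize}
Call $E$ \emph{$h$-flat} if $E\otimes L(h)$ is flat. An $h$-flat space is $hg$-flat for all $g\in\O$. Hence finitely many spaces that are each $h$-flat for some $h$ are $h$-flat for a common $h$. By (F2), a parallel class of any size spans a space that is $P^a$-flat for all large $a$.

\begin{lemma}\label{l:bundle}
If $m^2$ divides $F$, then $V(F)$ is $h$-flat for some $h$.
\end{lemma}

\begin{proof}
Let $K$ be the elementary group of order $k=F/m$, and let $d=m-1$. For the moment identify the symbols with $\Z_d\cup\{\infty\}$, where translation and negation fix $\infty$. The map
\[
v\mapsto\big(v(e)+v(\infty)/(\sqrt m-1)\big)_{e\in\Z_d}
\]
identifies $V(G)$ with $\R^d$. It preserves the standard dot product and commutes with translation and negation. For each full factor $f$ on $K$, define $T_f:\R^K\otimes V(G)\to\R^{K\times\Z_d}$ by
\[
T_f(\delta_\kappa\otimes v)(x,e)=v\big(f(x-\kappa)+e\big).
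\]
Under our identification $T_f$ is a circulant on $K\times\Z_d$, and its transpose is $T_{f'}$, where $f'(x)=-f(-x)$. Each $T_f$ kills the vectors that are constant on $K$. By symmetry, $\sum_fT_f^TT_f$ is a positive multiple of the projection onto $V(K)\otimes V(G)$.

Substitute the $T_f$ into a full design over $K$, of order $n$, letting $K$ act by translations. By taking a Kronecker product with a generalised Hadamard matrix over $K\times G\times\Z_2$, we may assume that $k-1$ divides $n$ and that $kb\in\O$, where $b=dn/(k-1)$. Every block of the resulting matrix is some $T_f$. The matrix is a multiple of a unitary on each non-trivial character of $K$, and is zero on the trivial character.

It follows that each block column $j$ and each $\kappa\in K$ give a full factor $f_{j\kappa}$ on $K\times dn$, with these properties. The spaces $\sum_\kappa[f_{j\kappa}]$ are mutually orthogonal and have sum $V(K)\otimes L(dn)$. For $\kappa\ne\kappa'$,
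\[
\form{v\circ f_{j\kappa},v'\circ f_{j\kappa'}}=-\frac1{k-1}\form{v\circ f_{j\kappa},v'\circ f_{j\kappa}}.
\]
Call the $k$ factors with a given $j$ a \emph{bundle}. Suppose that we extend all members of a bundle by one and the same factor $c$, whose support is disjoint from theirs and $k-1$ times smaller. Then we obtain $k$ factors with mutually orthogonal spaces, which span the sum of $[c]$ and the space of the bundle.

Let $H$ consist of $k$ \emph{stacks} of size $dn$, each cut into $k-1$ \emph{blocks} of size $b$. We have $V(F)=V(K)\oplus(L(K)\otimes V(G))$. So $V(F)\otimes L(H)$ is the orthogonal sum of $n$ bundles on each stack and, by (F1), of $kb$ spare factors on each block.

Allot the blocks of each stack $j$ bijectively to the stacks $i\ne j$. For each $i\ne j$, extend $n/(k-1)$ of the bundles of stack $i$ by distinct spare factors from the block of stack $j$ allotted to $i$. This is possible because $n/(k-1)\le kb$. For fixed $j$, the $k-1$ supports so obtained partition $F\times H$, and they carry equally many factors. Every block is left with the same number of spare factors. Thus $V(F)\otimes L(H)$ is an orthogonal sum of spaces of parallel classes, and the lemma follows.
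\end{proof}

Choose $h$ so that $V(P)$ and $V(2P)$ are both $h$-flat. Put $h_0=hP^c$, where $2P^c\in\O$.

\begin{lemma}\label{l:convert}
Suppose that $|\Omega|$ and $|\Omega|/2$ lie in $\O$, and that $E\subseteq V(\Omega)$ has an orthogonal basis of $e$ functions with values $\pm1$. Then $E\oplus(L(\Omega)\otimes V(P^a))$ is $h_0$-flat for all $a\ge e$.
\end{lemma}

\begin{proof}
The space $L(\Omega)\otimes V(P^a)$ is the sum of the layers $L(\Omega\times P^i)\otimes V(P)$ for $0\le i<a$. Each layer is $h_0$-flat by (F1). Give each basis function $g$ a layer of its own. Write $\Omega\times P^i=2\times\Omega'$, where $g$ depends only on the first coordinate, so that $|\Omega'|\in\O$. Then $g$ and its layer together span
\[
V(2\times P)\oplus\big(L(2)\otimes V(\Omega')\otimes V(P)\big).
\]
Both summands are $h_0$-flat, the second by (F1) and (F2).
\end{proof}

Call a positive integer $F$, or a set of that size, \emph{ample} if $F\in\O$ and $V(F)$ is $h_0$-flat. By (F1), products of ample integers are ample. Applying \lref{l:convert} to the rows of a normalised Hadamard matrix shows that, for every $u$,
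\begin{equation}\label{e:ample}
uP^a\text{ is ample for all large }a.
\end{equation}
The point is that $h_0$ does not depend on $u$.

Let $n_0$ be the order of the set $\F$ that we wish to extend, with $n_0=m$ if $\F$ is empty. Fix
\[
T=4(m-1)n_0h_0P^c,
\]
where $c$ is so large that $T$, $T/h_0$, $2T/h_0$, $mT/h_0$ and $2mT/h_0$ all lie in $\O$. We then have a third fact.
\begin{itemize}
\item[(F3)] If $F$ is ample and $g\in\O$, then $L(Tg)\otimes V(F)$ is flat.
\end{itemize}

\section{Embeddings}\label{s:embed}

In this section we show that the complement of any flat space becomes flat on a larger ground set.

\begin{lemma}\label{l:partitions}
Let $|\Omega|=tk$ with $t\ge3$. If a multiset of $k$-subsets covers all points of $\Omega$ equally often, then it can be made into a union of partitions of $\Omega$ by adding some partitions of $\Omega$ into $k$-subsets.
\end{lemma}

\begin{proof}
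Work in the free abelian group on the $k$-subsets, modulo partitions. We must show that the multiset is zero there. If $A,A'$ are disjoint $(k-1)$-sets avoiding $x$ and $y$, then
\[
[A\cup x]+[A'\cup y]=[A\cup y]+[A'\cup x],
\]
since both sides can be completed to a partition by the same sets. Any two $(k-1)$-sets avoiding $x$ and $y$ are disjoint from a third such set. So $e(x,y)=[A\cup x]-[A\cup y]$ does not depend on $A$, and $e(x,y)+e(y,z)=e(x,z)$. It follows that $[B]=c+\sum_{x\in B}e(x,x_0)$ for all $k$-sets $B$, where $c$ and $x_0$ are fixed. A multiset that covers every point $r$ times therefore equals $r$ times a partition, which is zero.
\end{proof}

\begin{lemma}\label{l:binarybasis}
If $E\subseteq V(\Omega)$ is level, then there are sets $Y$ and $H$ such that $\big(E\oplus(L(\Omega)\otimes V(Y))\big)\otimes L(H)$ has an orthogonal basis of functions with values $\pm1$.
\end{lemma}

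\begin{proof}
We first obtain a basis with values in $\{0,\pm1\}$. Take an orthogonal basis of $E$ consisting of integer-valued functions, and let $q$ be a power of $2$ exceeding all their absolute values. Let $K$ be a vector space over $\FF_q$ with at least $|\Omega|$ hyperplanes. Let $\lambda_1,\dots,\lambda_N$ be linear forms defining the distinct hyperplanes, and choose $x_1,\dots,x_N$ so as to include every point of $\Omega$. Let $Y_1$ be a power of $\FF_q$ in which each basis function has $N$ coordinates of its own.

Fix a basis function $g$, with coordinates $y_1,\dots,y_N$. Let $W_g$ be spanned by $g$ and the functions $\delta_{x_i}\chi(y_i)$, where $\chi$ is a non-trivial character of $\FF_q$. Let $\kappa\in K$ add $\lambda_i(\kappa)$ to each $y_i$. Then each character $\theta$ of $K$ occurs exactly once in $W_g$, on a unit vector $w_\theta$, and $w_1$ is a multiple of $g$.

For each $x$ choose one $i$ with $x_i=x$. Let $f_0(x,y)$ be the sign of $g(x)$ for $|g(x)|$ of the values of $y_i$, and zero for the others. Then $f_0\in W_g$, and
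\[
\form{f_0,w_\theta}^2\le\frac{\max_x g(x)^2}{q^2|\Omega|}\le\form{f_0,w_1}^2\qquad(\theta\ne1).
\]
Hence, by repeating $f_0$ and the functions $\delta_{x_i}\chi(y_i)$ suitably, we obtain $f_1,\dots,f_s\in W_g$ with values in $\{0,\pm1\}$ for which $\sum_\nu\form{f_\nu,w_\theta}^2$ does not depend on $\theta$.

Let $M_\nu$ be the matrix whose rows are the $|K|$ translates of $f_\nu$. Then $M_\nu=z_\nu\Phi$, where the rows of $\Phi$ are the translates of $\sum_\theta w_\theta$, and $z_\nu$ is the real symmetric circulant with eigenvalues $\form{f_\nu,w_\theta}$. The rows of $\Phi$ are orthogonal and of equal length, and $\sum_\nu z_\nu^2$ is scalar. So putting $M_\nu$ in place of both $z_\nu$ and $z_\nu^*$ in the cube gives a matrix whose rows are an orthogonal basis of $W_g\otimes L(2^s)$, with values in $\{0,\pm1\}$.

The rest of $E\oplus(L(\Omega)\otimes V(Y_1))$ is spanned by functions $\delta_x\chi$, where $\chi$ is a character of $Y_1$. Thus, for large $s$, the level space $E'=\big(E\oplus(L(\Omega)\otimes V(Y_1))\big)\otimes L(2^s)$ has an orthogonal basis with values in $\{0,\pm1\}$. Let $\Omega'$ be its ground set.

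Choose $k\in\O$ so that $k/\sigma\in\O$ for each support size $\sigma$ in this basis. Choose a multiple $h$ of $k$ so that $t=|\Omega'|h/k$ lies in $\O$ and $t\ge3$. Combining disjoint copies of each basis function by a Hadamard matrix of order $k/\sigma$, we obtain an orthogonal basis of $E'\otimes L(h)$ in which every support has size $k$. As the space is level, these supports cover all points equally often. Take the additional partitions given by \lref{l:partitions}.

Let $Y_2$ be an elementary $2$-group with more non-trivial characters than there are additional partitions. For each such character $\chi$ and any partition into $k$-sets, a Hadamard matrix of order $k$ gives an orthogonal basis of $L(\Omega'\times h)\otimes\chi$ with $k$ functions supported on each part. Use every additional partition in this way. Then $(E'\otimes L(h))\oplus(L(\Omega'\times h)\otimes V(Y_2))$ has an orthogonal basis that splits into families of $t$ functions whose supports partition the ground set equally. Combine each family by a Hadamard matrix of order $t$. This proves the lemma with $Y=Y_1\times Y_2$ and $|H|=2^sh$.
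\end{proof}

\begin{theorem}\label{t:embed}
Let $|B|=Tg$ with $g\in\O$, and let $Z\subseteq L(B)\otimes V(X)$ be flat. There is a positive integer $u$ such that $\big(L(B)\otimes V(X\times uP^a)\big)\ominus Z$ is flat for all large $a$.
\end{theorem}

\begin{proof}
Let $\Omega=B\times X$. The space $E=(L(B)\otimes V(X))\ominus Z$ is level, so \lref{l:binarybasis} applies to it. Enlarge the resulting set $H$ by a factor that is a power of $P$, so that the ground set satisfies the hypotheses of \lref{l:convert}. That lemma shows that $E'=E\oplus(L(\Omega)\otimes V(Y'))$ is $h'$-flat for some $Y'$ and $h'$. Let $|H'|=h'P^a$, which is ample for large $a$. Then
\[
\big(L(B)\otimes V(X\times Y'\times H')\big)\ominus Z=\big(E'\otimes L(H')\big)\oplus\big(Z\otimes V(H')\big)\oplus\big(L(B)\otimes V(H')\big).
\]
The three summands are flat by (F1) and (F3).
\end{proof}

\section{Trades}\label{s:trades}

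We now allow finite probability spaces with arbitrary rational probabilities. Factors and flat spaces are defined as before, with probabilities in place of counts. An \emph{extension} of $\Omega$ is a space with a measure-preserving map onto $\Omega$. Every space has a uniform extension, and every extension of a uniform $\Omega$ can be refined to a uniform product $\Omega\times Y$. A space of functions on an extension is \emph{fresh} if it is orthogonal to $L(\Omega)$.

Call $E\subseteq V(\Omega)$ \emph{tame} if there is a fresh flat space $Z$ such that $E\oplus Z$ is flat. In other words, $E$ and some new factors can be traded for other factors. Flat spaces are tame, and tame spaces are level. Any two extensions of $\Omega$ can be combined so that they are conditionally independent given $\Omega$. It follows that tameness depends only on the joint distribution of a basis of $E$, and that orthogonal sums of tame spaces are tame.

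\begin{lemma}\label{l:cancel}
If $E_1\oplus E_2$ and $E_1$ are tame, then so is $E_2$.
\end{lemma}

\begin{proof}
We may assume that the spaces lie in $V(X)$, where $X$ is uniform and $|X|\in\O$. Let $|B|=T$ and $\mathcal A=L(B)\otimes V(X)$. Since
\[
E_2=\mathcal A\ominus\big((\mathcal A\ominus(E_1\oplus E_2))\oplus E_1\big),
\]
it suffices to show that $\mathcal A\ominus E$ is tame whenever $E\subseteq\mathcal A$ is tame.

Let $E\oplus Z$ be flat, where $Z\subseteq L(B\times X)\otimes V(Y_1)$ is flat. By \tref{t:embed} and \eref{e:ample}, there is an ample $Y=Y_1\times Y_2$ such that $(L(B)\otimes V(X\times Y))\ominus(E\oplus Z)$ is flat. Adding $Z$ shows that $(\mathcal A\ominus E)\oplus(L(B\times X)\otimes V(Y))$ is flat. The last summand is fresh, and is flat by (F3).
\end{proof}

Let $D_k=V(2)\otimes L(k)$. This space is spanned by $k$ functions with values in $\{0,\pm1\}$ and mean zero, whose supports partition the ground set equally. We have
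\[
V(2\times P)\otimes L(k)=D_k\oplus\big(L(2\times k)\otimes V(P)\big).
\]
So, by the choice of $T$, both $D_T$ and $D_{mT}$ are tame.

An \emph{atom} is a function with values in $\{0,\pm1\}$ and mean zero, whose support has probability $1/T$. A space is \emph{atomic} if it has an orthogonal basis of atoms. Independent random signs provide fresh orthogonal atoms with any prescribed supports.

\begin{lemma}\label{l:atoms}
Every level atomic space is tame.
\end{lemma}

\begin{proof}
Any $T$ atoms whose supports form a partition span a copy of $D_T$, which is tame. The supports of the given atoms cover all points equally often. Add fresh atoms on the parts of the additional partitions in \lref{l:partitions}. Both the added space and the total space are sums of copies of $D_T$, so \lref{l:cancel} applies.
\end{proof}

We write $k\form a$ for the rational quadratic form $a(x_1^2+\dots+x_k^2)$. The four squares theorem and the multiplication of quaternions show that
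\begin{equation}\label{e:four}
4\form a\cong4\form1\quad\text{for every rational }a>0.
\end{equation}

\begin{theorem}\label{t:trade}
Let $E\subseteq V(\Omega)$ be level. If all values of $\K_E$ are integer multiples of $T$, and $E$ has an orthonormal basis of rational-valued functions, then $E$ is tame.
\end{theorem}

\begin{proof}
The dimension $n$ of $E$ is a value of $\K_E$, so it is divisible by $4$. By \eref{e:four}, $E$ has a rational orthogonal basis $u_1,\dots,u_n$ with $\E u_i^2=1/T$. The vectors $u(x)\in\Q^n$ satisfy $u(x)\cdot u(y)=\K_E(x,y)/T\in\Z$.

Throughout the proof, distributions are finitely supported on $\Q^n$ and have rational probabilities. For a distribution $\mu$ with mean $0$ and covariance $I/T$, let $E_\mu$ be the span of the coordinate functions. Call $\mu$ \emph{good} if $E_\mu\oplus A$ is tame for some atomic space $A$ on an extension.

\medskip\noindent\emph{Step 1. If $\mu$ is good, then $E_\mu\oplus A'$ is tame for every atomic $A'$ that makes it level.}

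Let $A$ be as in the definition. On a common extension, let $A_0$ be spanned by fresh atoms with the same supports as those of $A$. Let $A_1$ be spanned by further fresh atoms that complete each of these supports to a partition. The diagonals of the kernels of $A$, $A_0$ and $A'$ differ by constants. So $A\oplus A_1$, $A_0\oplus A_1$ and $A'\oplus A_1$ are level, and are tame by \lref{l:atoms}. Applying \lref{l:cancel} to $E_\mu\oplus A\oplus A_0\oplus A_1$ shows that $E_\mu\oplus A_0$ is tame. Applying it to $E_\mu\oplus A_0\oplus A'\oplus A_1$ then shows that $E_\mu\oplus A'$ is tame.

\medskip
Let $\Lambda\subseteq\Q^n$ be a lattice with integer inner products that contains the support of $\mu$. Let $d\in\Lambda$, and let $\pi,\pi'$ be distributions such that the mean of $\pi$ minus the mean of $\pi'$ is $d$. Suppose that $\epsilon(\pi+\pi')\le\mu$ for a rational $\epsilon>0$. A \emph{move} translates the mass $\epsilon\pi$ by $-d$ and the mass $\epsilon\pi'$ by $d$. The reverse of a move is again a move.

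\medskip\noindent\emph{Step 2. A move takes a good distribution $\mu$ to a good distribution $\mu'$.}

By dividing the move into equal pieces, we may assume that $\epsilon=1/(Tj)$ for a large integer $j$. Let $u$ have distribution $\mu$. Let $\tau$ be $1$ on the mass $\epsilon\pi$, be $-1$ on the mass $\epsilon\pi'$, and be $0$ elsewhere. Put $\ell=2j-d\cdot d$ and $\sigma=\tau j-u\cdot d$. Since $\E\tau=0$, $\E\tau^2=2\epsilon$ and $\E(\tau u)=\epsilon d$, we find that
\begin{equation}\label{e:moments}
\E\sigma=0,\qquad\E(\sigma u)=0,\qquad\E\sigma^2=\ell/T.
\end{equation}

Choose a random vector $z\in\{0,\pm1\}^\ell$ with sum $\sigma$ as follows. Take $|\sigma|$ entries with the sign of $\sigma$. If $\tau=0$, add a random number of pairs $1,-1$. Fill up with zeros and permute at random. This is possible for large $j$, and when $\tau\ne0$ all entries lie in $\{0,\tau\}$. The expected number of non-zero entries can be any rational from $\E|\sigma|$, which is bounded as $j$ grows, up to $(1-2\epsilon)(\ell-1)$. We make it $\ell/T$. By \eref{e:moments} and symmetry, $(u,z)$ has mean $0$ and covariance $I/T$.

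Let $\delta=(d,1,\dots,1)$. Then $\delta\cdot\delta=2j$ and $(u,z)\cdot\delta=\tau j$. So the reflection along $\delta$ sends $(u,z)$ to $(u',z')=(u,z)-\tau\delta$, which also has mean $0$ and covariance $I/T$. Here $u'$ has distribution $\mu'$, and $z'$ has entries in $\{0,\pm1\}$. The coordinates of $z$ and of $z'$ therefore span atomic spaces $A$ and $A'$ with
\[
E_\mu\oplus A=E_{\mu'}\oplus A'.
\]
As $\mu$ is good, fresh atoms can be added to make $E_\mu$ level. Add these, together with fresh atoms that complete each support in $A$ to a partition. The left side becomes level, and hence tame by Step 1. So $\mu'$ is good.

\medskip
Call $\mu$ \emph{$\Lambda$-rich} if it is supported in $\Lambda$, and $\Lambda$ is generated by vectors in the interior of $C-C$, where $C$ is the convex hull of the support.

\medskip\noindent\emph{Step 3. Any two $\Lambda$-rich distributions $\mu,\nu$ with mean $0$ and covariance $I/T$ are joined by moves.}

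For each of the generators $d$, we can choose $\pi$ and $\pi'$ to have the same support as $\mu$. A small move then enlarges the support by its translates by $\pm d$. So $\mu$ is joined to a distribution $\mu^+$ whose support contains any prescribed finite subset of $\Lambda$.

Regard signed measures as elements of the group algebra $\Q\Lambda$, which is a Laurent polynomial ring in monomials $t^d$. Let $\mathcal I$ be its augmentation ideal. The moments of $\nu-\mu$ of degree at most two vanish, so $\nu-\mu\in\mathcal I^3$. Hence $\nu-\mu$ is a sum of terms $(t^{-d}-1)\beta$ with $\beta\in\mathcal I^2$. Each non-zero $\beta$ is a positive multiple of $\pi-\pi_0$, where $\pi$ and $\pi_0$ are distributions with the same mean. The corresponding term is the change made by a move with $\pi'=t^{-d}\pi_0$.

Choose $\mu^+$ so that its support contains those of all these $\pi$ and $\pi'$. Moves at half scale take $\mu$ to $(\mu^++\mu)/2$. For a large integer $M$, perform the moves just found, scaled by $1/(2M)$, and do so $M$ times. The term $\mu^+/2$ ensures that the necessary mass is always present, and we arrive at $(\mu^++\nu)/2$. Undoing the first moves gives $(\mu+\nu)/2$. By symmetry, $\nu$ is also joined to $(\mu+\nu)/2$.

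\medskip
To finish, let $\mu$ be the distribution of the vectors $u(x)$, and let $\Lambda$ be the lattice that they generate. As $0$ is interior to $C$, this distribution is $\Lambda$-rich. Let $\nu$ have mass $1/(2TM^2)$ at each of the points $\pm Me_i$, and the rest of its mass at $0$. If $M$ is large and $M\Z^n\subseteq\Lambda$, then $\nu$ is both $\Lambda$-rich and $\Z^n$-rich. The distribution of $n$ independent atoms is $\Z^n$-rich, and is good by \lref{l:atoms}. By Steps 2 and 3, $\nu$ is good, and hence so is $\mu$. Step 1 with $A'=0$ shows that $E$ is tame.
\end{proof}

\section{Largest sets of MOFS}\label{s:max}

To apply \tref{t:trade}, we must first adjust a kernel modulo $T$.

\begin{lemma}\label{l:signed}
Let $m\ge3$, and let $|\Omega|\ge2m$ be a multiple of $m$. Suppose that $\K$ is a symmetric integer matrix on $\Omega$ with zero row sums, with diagonal entries $j(m-1)$, and with all entries congruent to $-j$ modulo $m$. Then $\K$ is an integer combination of kernels of full factors.
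\end{lemma}

\begin{proof}
For any full factor $f$, the matrix $(\K-j\K_{[f]})/m$ is integral and symmetric, with zero diagonal and zero row sums. Every such matrix is an integer combination of matrices $M+M^T$, where $M=(e_a-e_b)(e_d-e_c)^T$ and $a,b,c,d$ are distinct. Indeed, these can be used to clear first the entries outside rows and columns $1,2$, and then all entries outside the leading $3\times3$ submatrix. What remains is zero.

Given $a,b,c,d$, choose a full factor in which $b$ and $c$ have one symbol, $a$ has a second and $d$ has a third. Consider the four factors obtained by optionally exchanging $a$ with $b$, and $c$ with $d$. The alternating sum of their kernels is $m(M+M^T)$.
\end{proof}

Let $|B|=|B'|=T$. An inflation of $\F$ spans a flat space $Z_0\subseteq V(B)\otimes V(B')$. Put $E_0=(V(B)\otimes V(B'))\ominus Z_0$.

\begin{lemma}\label{l:hole}
There is an ample set $X$ such that $E_0\oplus(L(B\times B')\otimes V(X))$ is the orthogonal sum of a flat space and a space $D$, where $\dim D=m$ if $m\ge3$ and $D=0$ if $m=2$.
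\end{lemma}

\begin{proof}
It suffices to find a flat space $Z'$, orthogonal to $L(B\times B')$, such that $E_0\oplus Z'$ is the sum of $D$ and a flat space. For then \tref{t:embed} and \eref{e:ample} give an ample $X$ for which $(L(B\times B')\otimes V(X))\ominus Z'$ is flat.

If $m=2$, then $V(B)\otimes V(B')$ is flat, because $T$ is a Hadamard order. So $E_0$ is tame by \lref{l:cancel}, and $Z'$ exists.

Now let $m\ge3$. On new coordinates $\Omega=2\times m\times T$, let $D=D_m$ and $W=D\otimes V(T)$. The values of $\K_D$ are $0$ and $\pm m$, and $\K_W\equiv-\K_D\pmod T$. The matrix $\K_D+\K_{V(\Omega)}$ satisfies the hypotheses of \lref{l:signed}, with $j=1+2mT/(m-1)$. So it equals $\sum_f\epsilon_f\K_{[f]}$ for a list of full factors $f$ and signs $\epsilon_f$.

Let $Z$ be the sum of the spaces $[f]\otimes V(T)$ for $\epsilon_f=-1$ and $[f]\otimes V(T)\otimes V(T)$ for $\epsilon_f=1$, where each $V(T)$ is on a new coordinate. These spaces are mutually orthogonal and flat, and $\K_Z\equiv\K_D-1\pmod T$. Consequently, the level space
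\[
E_1=(V(B)\otimes V(B'))\oplus W\oplus Z
\]
has kernel divisible by $T$.

Suppose that $Z$ consists of $k$ factors. The diagonal of $\K_Z$ gives $k(m-1)\equiv m-1\pmod T$, so $k\equiv1\pmod4$. As rational quadratic spaces, $V(i)\oplus\form1\cong L(i)\cong i\form i$ for every $i$, and $D\cong m\form m$. By \eref{e:four} and Witt cancellation, $V(T)\cong(T-1)\form1$. Therefore
\[
E_1\oplus k\form1\cong(T-1)^2\form1\oplus(T-1+k)m\form m.
\]
Since $4$ divides $T-1+k$, the right side is a sum of squares. By Witt cancellation, $E_1$ has a rational orthonormal basis. So $E_1$ is tame by \tref{t:trade}.

Cancelling $Z$ and $Z_0$ by \lref{l:cancel}, we see that $E_0\oplus W$ is tame. The space $D\oplus W=D_{mT}$ is also tame. Choose conditionally independent fresh flat spaces $Z_1$ and $Z_2$ such that $E_0\oplus W\oplus Z_1$ and $D\oplus W\oplus Z_2$ are flat. Then $Z'=(D\oplus W\oplus Z_2)\oplus Z_1$ is flat and orthogonal to $L(B\times B')$, and
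\[
E_0\oplus Z'=D\oplus(E_0\oplus W\oplus Z_1)\oplus Z_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:binary}]
Take $X$ from \lref{l:hole}, and give it the structure of an elementary group. Choose $|Y_1|>1$ in $\O(X\times G\times\Z_2)$, and let $|Y_2|$ be a power of $P$ such that $Y=Y_1\times Y_2$ is ample. Consider rectangles with rows $B\times X$ and columns $B'\times Y$. The space $V(B\times X)\otimes V(B'\times Y)$ is the orthogonal sum of
\[
V(B)\otimes V(B'),\qquad L(B\times B')\otimes V(X)\otimes V(Y_1)
\]
and the three spaces
\begin{gather*}
\big(L(B)\otimes V(X)\big)\otimes L(B'\times Y_1)\otimes V(Y_2),\\
\big(L(B)\otimes V(X)\big)\otimes V(B'),\qquad V(B)\otimes\big(L(B')\otimes V(Y)\big).
\end{gather*}
These three are flat by (F1) and (F3).

Take a generalised Hadamard matrix over $X$, of order $|Y_1|$, whose first row is zero. As in (F1), $V(X)\otimes V(Y_1)$ is the orthogonal sum, over its other rows $\rho$, of the spaces of mean zero functions of $x+\rho(y)$. Each variable $x+\rho(y)$ is uniform on $X$ and independent of $B\times B'$. So the second space in our list is an orthogonal sum of copies of $L(B\times B')\otimes V(X)$. Combine one copy with $E_0$ by \lref{l:hole}. The other copies are flat by (F3). Thus the whole space is the orthogonal sum of $Z_0$, $D$ and a flat space.

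This property is preserved when the set $R$ of rows is multiplied by an ample set $F$. Indeed, if $C$ is the set of columns, then the part that is added is $(L(R)\otimes V(F))\otimes V(C)$, which is flat by (F1) and (F3). The same holds for columns. Multiply the rows by $Y$ and the columns by $X$, and then both by any ample $F$. We obtain squares of order $n=n_1F$, where $n_1=T|X||Y|$, and a set of
\[
\frac{(n-1)^2-\dim D}{m-1}
\]
MOFS that contains an inflation of $\F$.

If $m=2$, this set is complete. If $m\ge3$, it has $n(n-2)/(m-1)-1$ members, which is best possible by \lref{l:upper}. Finally, choose $c$ so that $n_1P^{c-1}$ is ample, and let $Q=n_1P^c$. For every $u$ and all large $a$, the integer
\[
uQ^a/n_1=\big(uP^{a+c-1}\big)\big(n_1P^{c-1}\big)^{a-1}
\]
is ample by \eref{e:ample}. So the construction applies to $n=uQ^a$.
\end{proof}

\section{Concluding remarks}\label{s:conc}

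For some $m$, complete sets are ruled out at every order by an argument of Bruck--Ryser type. Suppose that $m\equiv2\pmod4$ and that a complete set of $k$ MOFS of order $n$ exists. Then $n$ is even and $k$ is odd. We have
\[
\big(V(n)\otimes V(n)\big)\oplus2n\form n\cong(n^2+1)\form1,
\]
so $V(n)\otimes V(n)$ is a sum of squares, by \eref{e:four}. Adding $k\form1$ shows that $km\form m$ is a sum of squares. As $km\equiv2\pmod4$, it follows that $2\form m\cong2\form1$, so $m$ is a sum of two squares. Thus there are no complete sets for $m=6,14,22,\dots$. \tref{t:main} shows that these values of $m$ nevertheless behave like all the others at the orders that it covers.

Those orders are all divisible by $m-1$, which enters through \lref{l:bundle}. For $m\ge3$, a complete set requires $n$ to be coprime to $m-1$. So our argument does not decide which $m$ admit complete sets. To use it for that purpose, one would have to keep every auxiliary order coprime to $m-1$.

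It is natural to ask whether the formula in \tref{t:main} holds for all large multiples of some constant depending on $m$. We also do not know how much inflation is really needed in \tref{t:binary}. In particular, does inflation by a factor polynomial in the order always suffice?

\end{document}
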